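# Chimera states in two resonant populations of phase oscillators with unmodified coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Interacting rhythms often have frequencies close to an integer ratio. We study two populations of phase oscillators in $k:1$ resonance, with Lorentzian frequency distributions of width $D$. The slow population is forced by two harmonics, and the known low-dimensional description requires replacing one of them. We remove this replacement. For small $D$, we prove that the order parameters of the original model converge to a stationary chimera state, with error $O(e^{-\gamma t}+Dt^{-2})$. The limit lies within $O(D)$ of an equilibrium of a planar system, and the slow oscillators may lock on several branches. Breathing chimera states also persist. For phase lags near $\pi/2$, we find explicit parameter ranges for both states and every $k\ge2$. The main tool is a nonlinear phase-mixing estimate that is uniform up to the edge between locked and drifting oscillators.

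## I. Introduction

Rhythmic systems, such as neuronal circuits, often consist of groups that oscillate on different time scales. When the mean frequencies of two groups are close to a ratio $k:1$, phase reduction produces a resonant coupling between them [1–3]. Terada and Aoyagi [1] observed chimera states in such a system. The slow population synchronizes while the fast one remains partly incoherent, as in the $1:1$ model of Abrams *et al.* [4].

The slow oscillators feel both the first and the $k$th harmonic of their phase, so the Ott–Antonsen ansatz [5] does not apply to them. Reference [1] therefore replaced the first harmonic by the $k$th and compared the two models numerically. Komarov and Pikovsky [3] kept both harmonics for $k=2$. They applied the ansatz to the fast population, constructed rotating solutions by self-consistency, and examined stability by simulation. These solutions show multibranch entrainment [6,7], in which an oscillator can lock at several phases.

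Later theories treat neighboring problems. Finite-dimensional descriptions with several harmonics exist for identical oscillators with Cauchy noise [8,9]. They are exact for rotating solutions and approximate otherwise. Without noise, multiharmonic coupling has been analyzed rigorously near incoherence [10]. Asymptotic stability of partially locked states has been proved for a single harmonic [11,12]. To our knowledge, no published result establishes convergence to a noiseless partially locked state when two harmonics of comparable size act on oscillators with Lorentzian frequencies.

Here we prove such a result for the original resonant model. We use angle variables, as in studies of inhomogeneous Vlasov states [13], and separate nonresonant terms from echoes, as in Ref. [14]. The new ingredients are a comparison argument covering all locked branches and an echo estimate that is uniform at the locking edge.

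Section II introduces the model, and Sec. III derives the planar system. Section IV establishes the chimera states using a lemma on the frequency tail, which is proved in Sec. V. Section VI treats general coupling functions, and Sec. VII concludes.

## II. Model equations

We consider the continuum limit of the original model of Ref. [1], for an integer $k\ge2$. We subtract the mean frequencies $k\Omega$ and $\Omega$, so that both populations have the frequency density $g(\omega)=D/[\pi(\omega^2+D^2)]$. With $z=\langle e^{i\theta^{\rm fast}}\rangle$ and $Z_j=\langle e^{ij\theta^{\rm slow}}\rangle$, the equations are

$$
\begin{aligned}
\dot\theta^{\rm fast}&=\omega+\operatorname{Im}\big[e^{-i\alpha}(\mu z+\nu Z_k)e^{-i\theta^{\rm fast}}\big],\\
\dot\theta^{\rm slow}&=\omega+\operatorname{Im}\big[e^{-i\alpha}(\mu Z_1e^{-i\theta^{\rm slow}}+\nu ze^{-ik\theta^{\rm slow}})\big].
\end{aligned}\tag{1}
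$$

Here $\mu=(1+A)/2$, $\nu=(1-A)/2$, $|A|<1$, and $\cos\alpha>0$. The coupling is bounded and Lipschitz, so solutions are unique and exist for all time.

The initial phases are independent of the frequencies. The fast phases initially have a Poisson-kernel distribution, as in the Ott–Antonsen ansatz. No ansatz is imposed on the slow phases, whose initial law may contain atoms.

## III. Reduction to low-dimensional dynamics

For a forcing $\operatorname{Im}(Ee^{-i\theta})$, the Poisson family is invariant at each frequency. Its parameter obeys $\dot a=i\omega a+(E-\bar Ea^2)/2$. This parameter is bounded and holomorphic in $\operatorname{Im}\omega>0$, so $z=a|_{\omega=iD}$ exactly [5].

Let $\Psi(t)$ be the phase of a slow test oscillator with $\omega=0$. Define

$$
x=\theta^{\rm slow}-\Psi,\qquad \zeta=ze^{-ik\Psi},\qquad W_j=\langle e^{ijx}\rangle,
$$

and write $W=(W_1,W_k)$ and $Y=(\zeta,W)$. Equation (1) becomes

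$$
\dot x=\omega+F(x;Y),\qquad F(x;Y)=f(x)-f(0),\tag{2}
$$

$$
\dot\zeta=-D\zeta-ikf(0)\zeta+\tfrac12(E-\bar E\zeta^2),\tag{3}
$$

where

$$
f(x)=\operatorname{Im}\big[e^{-i\alpha}(\mu W_1e^{-ix}+\nu\zeta e^{-ikx})\big],\qquad E=e^{-i\alpha}(\mu\zeta+\nu W_k),
$$

and $\dot\Psi=f(0)$. No approximation has been made, and $F(0;Y)=0$ for every $Y$.

For $D=0$ and a synchronized slow population, $W_1=W_k=1$. Equation (3) then closes as a planar system $\dot\zeta=X(\zeta)$ on the unit disk. Direct differentiation gives

$$
\begin{aligned}
\frac{d}{dt}\log(1-|\zeta|^2)&=-\operatorname{Re}(\bar E\zeta),\\
\operatorname{div}X&=\mu\cos\alpha-k\nu\operatorname{Re}(e^{-i\alpha}\zeta)-2\operatorname{Re}(\bar E\zeta),\\
F_x(0)&=-\mu\cos\alpha-k\nu\operatorname{Re}(e^{-i\alpha}\zeta).
\end{aligned}\tag{4}
$$

Consequently,

$$
F_x(0)=\operatorname{div}X-2\mu\cos\alpha-2\frac{d}{dt}\log(1-|\zeta|^2).\tag{5}
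$$

Thus *every attracting equilibrium or cycle of $X$ inside the disk is also stable against splitting of the slow cluster*.

The replacement made in Ref. [1] leaves $X$ unchanged and only adds $-(k-1)\mu\cos\alpha$ to $F_x(0)$. The two models therefore share these attractors at $D=0$. For $D>0$, however, some slow oscillators drift or lock far from the cluster, and their effect must be controlled for all time.

## IV. Results: stationary and breathing chimera states

We call a real trigonometric polynomial *regular* if all its critical points are nondegenerate and its global maximum and minimum are each attained at one point of the circle. Any number of local extrema is allowed.

**Theorem 1 (stationary chimeras).** *Let $\zeta_*$ be a hyperbolic sink of $X$ with $|\zeta_*|<1$. Put $Y_*=(\zeta_*,1,1)$, and suppose that $V_*=F(\cdot\,;Y_*)$ is regular. Fix initial data whose $D=0$ solution has $\zeta\to\zeta_*$ and $x\to0$ uniformly over the slow population. This includes all data with $|\zeta(0)-\zeta_*|$ and $\sup|x(0)|$ small.*

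*Then there are $D_0,C,\gamma>0$ such that, for $0<D<D_0$, the limit $Y_\infty=\lim_{t\to\infty} Y(t)$ exists and*

$$
|Y(t)-Y_\infty|\le C\Big(e^{-\gamma t}+\frac{D}{(1+t)^2}\Big),\qquad |Y_\infty-Y_*|\le CD.\tag{6}
$$

*Every other $W_j$ converges at the same rate, with a constant depending on $j$.*

In particular, $|Z_1|\to1-O(D)$ and $|z|\to|\zeta_*|+O(D)<1$. The error in Eq. (6) is integrable, so $\Psi$ approaches a uniform rotation.

**Theorem 2 (breathing chimeras).** *Let $\mathcal C$ be an asymptotically stable cycle of $X$ inside the disk, and let $\eta>0$. If $D$, $\sup|x(0)|$ and $\operatorname{dist}(\zeta(0),\mathcal C)$ are small enough, then $\operatorname{dist}(\zeta(t),\mathcal C)<\eta$ and $|W_j(t)-1|<\eta$ for $j=1,k$ and all $t\ge0$.*

To exhibit these states, let $s_k$ be the smaller root of

$$
k(2k+1)s^2-(4k^2+k-1)s+1=0,\tag{7}
$$

and define

$$
\frac{1-A_k}{1+A_k}=\frac{1-ks_k}{2k\sqrt{s_k}},\qquad A_k^*=\Big(\frac{2k-\sqrt{3k^2-2k-1}}{k+1}\Big)^2 .
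$$

**Theorem 3 (parameter ranges).** *For every $k\ge2$ we have $0<A_k<A_k^*<1$. Put $\alpha=\pi/2-\beta$.*

*(a) For each $A\in(-1,A_k)$, apart from finitely many values, $X$ has a sink satisfying Theorem 1 for all sufficiently small $\beta>0$.*

*(b) For each $A\in(A_k,A_k^*)$, $X$ has a cycle satisfying Theorem 2 for all sufficiently small $\beta>0$.*

For $k=2$, these formulas give $A_2\approx0.059$ and $A_2^*\approx0.204$. This is consistent with the stationary state at $A=-0.1$ and the breathing state at $A=0.1$ reported in Ref. [1].

The proof of Theorem 1 rests on the following lemma. The norm $\|\cdot\|$ of a trigonometric polynomial is the sum of the moduli of its coefficients.

**Lemma (frequency tail).** *Let $V_*$ be regular, of degree at most $M$. There is $\varepsilon>0$, depending only on $V_*$ and $M$, with the following property. Let $V$ and $h(t,\cdot)$ be real trigonometric polynomials of degree at most $M$, with $h$ continuous in $t$ and*

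$$
\|V-V_*\|\le\varepsilon,\qquad\|h(t)\|\le\varepsilon(1+t)^{-2}.
$$

*Let $x(t,\omega)$ solve $\dot x=\omega+V(x)+h(t,x)$. Suppose that $x(0,\cdot)$ is nondecreasing, with its first three derivatives bounded by $C_0$. Let $G$ be smooth and periodic, and let $|b^{(j)}(\omega)|\le(1+\omega^2)^{-1}$ for $j=0,1,2$. Then $I(t)=\int b(\omega)G(x(t,\omega))\,d\omega$ has a limit, and*

$$
|I(t)-I(\infty)|\le C(1+t)^{-2},
$$

*where $C$ depends only on $V_*$, $M$, $C_0$ and $G$.*

### A. Proof of Theorem 1

Equation (5) gives $V_*'(0)<0$. Choose $\gamma>0$ and a convex neighborhood of $Y_*$ on which, for small $|x|$ and $D$, we have $F_x\le-2\gamma$ and Eq. (3) contracts in $\zeta$ at rate $2\gamma$ in a suitable norm. At $D=0$, nearby data then have $x\to0$, hence $W_j\to1$ and $\zeta\to\zeta_*$. This proves the assertion about nearby data.

We choose small constants $\varepsilon_1$ and $r$, in this order, as specified below. By Gronwall's inequality, solutions converge to the $D=0$ solution on finite time intervals as $D\to0$. Hence there are $t_0$ and $0<\delta\le\gamma r$ such that, for small $D$,

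$$
|Y(t_0)-Y_*|\le r,\qquad |x(t_0)|\le r\quad\text{whenever }|\omega|\le\delta .
$$

For each initial phase, $x(t_0,\omega)$ is nondecreasing in $\omega$. The variational equations bound its first three derivatives, uniformly in $\omega$, $D$ and the initial phase. We now measure time from $t_0$.

Let $\chi$ be a smooth even cutoff, supported in $[-\delta,\delta]$ and equal to one near zero. We call $\chi g$ the core and $(1-\chi)g$ the tail. The tail is $O(D)$ times a weight admissible in the Lemma.

Set $N(t)=\varepsilon_1e^{-\gamma t}+KD(1+t)^{-2}$, and suppose that

$$
|Y(t)-Y(t')|\le N(t)\qquad(0\le t\le t'\le T).\tag{8}
$$

Put $V=F(\cdot\,;Y(T))$. Define $h(t)=F(\cdot\,;Y(t))-V$ for $t\le T$, and $h=0$ afterward. If $\varepsilon_1$ is small and $r,KD\le\varepsilon_1$, then $Y$ stays in the chosen neighborhood and the Lemma applies. Averaging over the initial phase, the tail contributes at most $C_1D(1+t)^{-2}$ to $|W(t)-W(T)|$. Here $C_1\ge1$ is independent of $K$, $T$ and $D$.

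For core oscillators, the interval $[-r,r]$ is invariant and contains a unique zero $x_\omega$ of $\omega+V$. Since $h(t,0)=0$, we have $|h|\le CrN(t)$ on this interval. Contraction gives

$$
|x(t)-x_\omega|\le Cr\big(e^{-\gamma t}+N(t)\big).
$$

It follows that $|W(t)-W(T)|\le CR(t)$, where

$$
R(t)=r\big(e^{-\gamma t}+N(t)\big)+C_1D(1+t)^{-2}.
$$

Let $\zeta_T$ be the equilibrium of Eq. (3) near $\zeta_*$ with $W$ frozen at $W(T)$. The implicit function theorem gives $|\zeta(0)-\zeta_T|\le CR(0)$. Contraction then gives $|\zeta(t)-\zeta_T|\le CR(t)$.

The left side of Eq. (8) is therefore at most $C_2R(t)$, with $C_2$ independent of $r$, $\delta$, $K$, $T$ and $D$. Choose $r\le\varepsilon_1$ so that $C_2r(1+1/\varepsilon_1)\le1/4$. Then take $K=4C_1C_2$, and finally take $D$ small. We obtain Eq. (8) with $N/2$ in place of $N$. By continuity, Eq. (8) holds for every $T$, which proves the first estimate in Eq. (6). The same core and tail estimates apply to every $W_j$.

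For the limiting field $V$, we have $x_\omega=-\omega/V'(0)+O(\omega^2)$. The linear term cancels against the even weight $\chi g$. Both $\int\omega^2\chi g\,d\omega$ and the tail mass are $O(D)$. Thus $W_j(\infty)=1+O(D)$, and the implicit function theorem gives $\zeta(\infty)=\zeta_*+O(D)$. ∎

### B. Proof of Theorem 2

The mean of $\operatorname{div}X$ along $\mathcal C$ is nonpositive. By Eq. (5), the mean of $F_x(0)$ is negative. Hence there is a smooth function $m(\zeta)$ for which $F_x(0)+\dot m$ is a negative constant along $\mathcal C$.

We may assume that $\eta$ is small. As long as the asserted inequalities hold and $|x|$ is small,

$$
\frac{d}{dt}\big(e^m|x|\big)\le-\gamma e^m|x|+C|\omega|
$$

for some $\gamma>0$. Put $r=\sup|x(0)|$. Then $|x|\le C(r+\sqrt D)$ for $|\omega|\le\sqrt D$. The remaining frequencies have mass $O(\sqrt D)$, so $|W_j-1|\le C(r+\sqrt D)$.

Equation (3) is therefore an $O(r+\sqrt D)$ perturbation of $X$. An asymptotically stable compact invariant set has a smooth strict Lyapunov function [15], and its small sublevel sets remain invariant under small enough perturbations. Both inequalities thus hold with $\eta/2$, and continuity extends them to all times. ∎

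### C. Proof of Theorem 3

With $\zeta=\rho e^{-i\phi}$, the planar system is

$$
\begin{aligned}
\dot\rho&=\frac{1-\rho^2}{2}\big[\mu\rho\sin\beta+\nu\sin(\phi+\beta)\big],\\
\dot\phi&=\frac{1+\rho^2}{2\rho}\big[\mu\rho\cos\beta+\nu\cos(\phi+\beta)\big]-k\big[\mu\cos\beta+\nu\rho\cos(\phi-\beta)\big].
\end{aligned}\tag{9}
$$

*The equilibrium.* Put $n=2k-1$. At $\beta=0$, the interior equilibria are the real roots in $(-1,1)$ of

$$
Q(\rho)=\nu(1-n\rho^2)-\mu\rho(n-\rho^2).
$$

Since $Q'<0$ on $[0,1]$ and $Q(0)>0>Q(1)$, there is exactly one positive root. It satisfies

$$
\frac{\nu}{\mu}=\frac{\rho(n-\rho^2)}{1-n\rho^2},\tag{10}
$$

so it decreases with $A$. The Jacobian determinant there is $-(1-\rho^2)\nu Q'/(4\rho)>0$. The equilibrium therefore continues to small $\beta$, with $\phi=-\beta(1+\mu\rho/\nu)+O(\beta^2)$. By Eq. (4), its trace is

$$
\mu\beta\tau+O(\beta^2),\qquad \tau=1-k\rho^2-2k\rho\nu/\mu .
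$$

The quantity $\tau$ increases with $A$. By Eq. (10), it vanishes exactly when $\rho^2=s_k$. The equilibrium is thus a sink for $A<A_k$ and a source for $A>A_k$.

At $A=0$ we have $\rho^2-2k\rho+1=0$, so $\tau=-(k+1)\rho^2<0$. Hence $A_k>0$.

*Regularity.* Up to a constant,

$$
V_*=-\mu\cos u-\nu\rho\cos(ku+\Delta),\qquad u=x-\beta,
$$

where $\Delta=\beta(k-2-\mu\rho/\nu)+O(\beta^2)$. Equation (10) gives $0<\mu\rho/\nu<1$. Therefore $\sin\Delta\ne0$ for small $\beta>0$.

After a shift and possibly a reflection, each of $\pm V_*$ has the form $a\cos u+b\cos k(u-u_0)$, with $a,b>0$ and $0<u_0<\pi/k$. Reflections in the points $u_0+j\pi/k$ preserve the second term, so a global maximum must lie in $[u_0-\pi/k,u_0]$. The sign of the derivative confines it to $(0,u_0)$, where it satisfies

$$
\frac{\sin k(u_0-u)}{\sin u}=\frac{a}{kb}.
$$

The left side is strictly decreasing, because $k\cot k(u_0-u)>-k\cot ku>-\cot u$. Both global extrema of $V_*$ are therefore unique.

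At $\beta=0$, a degenerate critical point must satisfy $k\sin x\cos kx=\cos x\sin kx$. This equation has finitely many solutions on the circle, and each determines $\nu\rho/\mu$. That ratio is strictly monotone in $A$, so only finitely many $A$ are excluded. Nondegeneracy persists for small $\beta$, which proves (a).

*The cycle.* Let $A>0$. For $0<a<1$,

$$
Q(-a)\ge\nu(1-a)(1+2ka+a^2)>0 .
$$

On $\rho=1$ at $\beta=0$, we have $\dot\phi=-(k-1)(\mu+\nu\cos\phi)\neq0$. For small $\beta$, the equilibrium above is thus the only one in the closed disk, and the unit circle is a periodic orbit. On this circle,

$$
\dot\phi=-(k-1)\big[\mu\cos\beta+\nu'\cos(\phi-\phi_0)\big],
$$

with $\nu'=\nu+O(\beta^2)$ and $\tan\phi_0=\frac{k+1}{k-1}\tan\beta$. Time averages along it satisfy

$$
\langle\sin(\phi-\phi_0)\rangle=0,\qquad \nu\langle\cos(\phi-\phi_0)\rangle=\sqrt A-\mu+O(\beta^2),
$$

where we used $\mu^2-\nu^2=A$. By Eq. (9), the mean growth rate of $1-\rho^2$ at the circle is

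$$
\frac{\beta}{k-1}\big[(k+1)\mu-2k\sqrt A\big]+O(\beta^2).
$$

The bracket is positive exactly when $A<A_k^*$, or equivalently when $1-\nu^2/\mu^2<(k+1)^2/(4k^2)$.

The polynomial in Eq. (7) is negative at $s=1/(4k^2)$, so $s_k<1/(4k^2)$. At $A_k$ this gives $\nu/\mu>1-1/(4k)$, hence $1-\nu^2/\mu^2<1/4$. Thus $A_k<A_k^*$.

Between these two values, the equilibrium and the unit circle both repel, leaving a trapping annulus without equilibria. By the Poincaré–Bendixson theorem and analyticity of the return maps, the annulus contains a finite, nonempty family of nested cycles. The innermost attracts from inside and the outermost from outside. At least one therefore attracts from both sides, which proves (b). ∎

For $k=2$, the only excluded value is given by $4\nu\rho=\mu$, that is, $A\approx0.021$. Below it $V_*$ has two minima, so Theorem 1 covers fields with two stable locking branches.

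## V. Validity of the reduction: the frequency tail

We now prove the Lemma. The symbol $\lesssim$ hides constants with the dependence allowed there. Let $x_c$ be the global minimum point of $V$, and put $w=V-V(x_c)$. Then $w$ is comparable to the squared distance from $x_c$.

The locked range is $J=[\omega_-,\omega_+]$, with $\omega_-=-\max V$ and $\omega_+=-\min V$. Phases are lifted to the real line, where $x(t,\omega)$ is nondecreasing in $\omega$.

### A. Locked oscillators

For $\omega\le\omega_+$, consider the curves $x=x_c+2\pi j-c_0/(1+t)$. They move with velocity $c_0(1+t)^{-2}$, whereas on them $\dot x\le(Cc_0^2+\varepsilon)(1+t)^{-2}$. For small $c_0$ and $\varepsilon$, they cannot be crossed upward. The same argument at the maximum gives $|x(t,\omega)-x(0,\omega)|\le2\pi+1$ on $J$.

We claim that, for $t'\ge t\ge1$, $\omega\in J$, and $\delta=K(1+t)^{-2}$ with $K$ large,

$$
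x(t,\omega-\delta)\le x(t',\omega)\le x(t,\omega+\delta).\tag{11}
$$

By symmetry it suffices to prove the upper bound. Put $y=x(t',\omega)$. We may assume that $y>x(t,\omega)$, since otherwise monotonicity suffices.

Let $\eta=4\varepsilon(1+t)^{-2}\le\delta/4$, which bounds $|h|$ after time $t/2$. The trajectory reaches $y$ from below, so $\omega+V(y)\ge-\eta$. Hence the trajectory with frequency $\omega+\delta$ cannot cross $y$ downward after time $t/2$.

Put $y_0=x(t/2,\omega)$. If $y_0\ge y$, we are done. Otherwise the same reasoning gives $\omega+V\ge-\eta$ throughout $[y_0,y]$. The faster trajectory is at or above $y_0$ at time $t/2$, and it reaches $y$ within a further time

$$
\int_{y_0}^{y}\frac{dx}{|\omega+V+\eta|+\delta/2}\lesssim\delta^{-1/2}.
$$

The last bound holds because all critical points are nondegenerate, so that $\{|V-a|<e\}$ has measure $O(\sqrt e)$ per period, uniformly in $a$. For large $K$ this time is below $t/2$, which proves Eq. (11).

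Integrate Eq. (11) over $[\omega_-+\delta,\omega_+-\delta]$ and bound the remaining frequencies trivially. This gives

$$
\int_J|x(t',\omega)-x(t,\omega)|\,d\omega\lesssim\delta\big[1+x(t,\omega_+)-x(t,\omega_-)\big]\lesssim(1+t)^{-2}.
$$

The Lemma therefore holds for the contribution of $J$.

### B. Coordinates for drifting oscillators

By reflection, it remains to treat $\xi=\omega-\omega_+>0$. Fix a small $c>0$, specified in Sec. V C, and take $\varepsilon\ll c^2$. A smooth partition of unity divides this range into two kinds of windows:

- edge windows $\lambda^2<\xi<4\lambda^2$, with $\lambda^2=c^22^{-j}$, $j\ge0$;
- outer windows of bounded length in $\xi>c^2$.

Consider an edge window. Put $L=1+\log(1/\lambda)$ and $v=\xi+w$, and define

$$
P=\frac{2\pi}{\lambda\oint dx/v},\qquad\psi=\lambda P\int_{x_c+\pi}^{x}\frac{dx'}{v}.
$$

The $j$th $\xi$-derivative of $\oint dx/v$ has modulus comparable to $\lambda^{-1-2j}$. Thus $P$ is comparable to $1$ and can replace $\omega$ as the parameter. All derivatives of $\omega(P)$ are $O(\lambda^2)$. In this variable the weight of the window has $C^2$ norm $O(\lambda^2)$.

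For $\lambda\le\ell\le c$, let $\sigma_\ell=(w+\ell^2)^{1/2}$. We write $f\in\mathcal S_\ell^j$ if

$$
|\partial_x^a\partial_P^df|\lesssim\sigma_\ell^{\,j-a}\qquad\text{for all }a,d\ge0,
$$

and omit the index when $\ell=\lambda$. Orders add under multiplication. For example, $v\in\mathcal S^2$, $1/v\in\mathcal S^{-2}$, and $G-G(x_c)\in\mathcal S^1$.

The function $\partial_P\psi$ is periodic and vanishes at $x_c+\pi$, and its $x$-derivative lies in $\lambda\mathcal S^{-2}$. Integrating from $x_c+\pi$ without crossing $x_c$ gives $\partial_P\psi\in\lambda\mathcal S^{-1}$. In the coordinates $(\psi,P)$, the derivatives are

$$
\partial_\psi=\frac{v}{\lambda P}\partial_x,\qquad\partial_P|_\psi=\partial_P|_x-(\partial_P\psi)\frac{v}{\lambda P}\partial_x .
$$

The second operator preserves each $\mathcal S^j$. Hence, in these coordinates,

$$
f\in\mathcal S^j\quad\Longrightarrow\quad|\partial_\psi^a\partial_P^df|\lesssim\lambda^{-a}\sigma^{j+a}.\tag{12}
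$$

Since $d\psi=\lambda P\,dx/v$, we also have

$$
\oint\sigma\,d\psi\lesssim\lambda L,\qquad\oint\sigma^2d\psi\lesssim\lambda.\tag{13}
$$

In the time $s=\lambda(1+t)$, the equation of motion is

$$
\frac{d\psi}{ds}=P+H,\qquad H=\frac{Ph}{v}.\tag{14}
$$

The function $H$ is a sum of at most $2M+1$ terms $\eta(s)U(\psi,P)$, with $|\eta|\le\varepsilon s^{-2}$ and $U=\lambda^2Pe^{ijx}/v\in\lambda^2\mathcal S^{-2}$. By Eq. (12),

$$
|\partial_\psi^a\partial_P^dH|\lesssim\varepsilon s^{-2}(\sigma/\lambda)^{a-2}.\tag{15}
$$

Let $G_m(P)$ and $U_l(P)$ be Fourier coefficients in $\psi$. From now on, $\|\cdot\|$ is the $C^2$ norm in $P$. Equations (12) and (13) give, for $m,l\ne0$,

$$
\|G_m\|\lesssim\min(\lambda L,|m|^{-1}),\qquad\|U_l\|\lesssim\min(L|l|^{-3},\lambda^{-1}|l|^{-4}),
$$

and $\|U_0\|\lesssim1$. Splitting the sums at $1/\lambda$ yields

$$
\sum_{m\ne0}\frac{\|G_m\|}{|m|}\lesssim\lambda L^2,\qquad\sum_l(1+|l|)\|U_l\|\lesssim L,\qquad\sum_l|l|^{5/2}\|U_l\|\lesssim\lambda^{-1/2}L.\tag{16}
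$$

### C. The initial stage

For small $s$, the perturbation in Eq. (14) is large. Up to the time $t_1$ at which $s=c$, we therefore use the moving scale $\ell=c/(1+t)\ge\lambda$.

Primes now denote total $P$-derivatives along the family of trajectories, and $w_x$ is the derivative of $w$. Put

$$
q=\frac{\ell}{\sigma_\ell^2}\,x',\qquad\mathcal D=\frac{\sigma_\ell^2}{\ell}\partial_x,\qquad\kappa=\frac{\lambda^2}{\ell^2}\le1 .
$$

Then $f'=\partial_Pf+q\,\mathcal Df$ for any function $f(t,x,P)$. The variational equation becomes $\dot q=\Lambda q+B$, where

$$
\Lambda=h_x+\frac{w_x(\ell^2-\xi-h)}{\sigma_\ell^2}-\frac\ell c\Big(1-\frac{2\ell^2}{\sigma_\ell^2}\Big),\qquad B=\frac{\omega'\ell}{\sigma_\ell^2}.
$$

We have $|\Lambda|\le\ell/c+C\ell$, with $C$ independent of $c$. Choose $c$ so that $|\Lambda|\le3/[2(1+t)]$. The propagator from time $\tilde t$ to time $t$ is then at most $[\kappa(t)/\kappa(\tilde t)]^{3/4}$.

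Next, $\Lambda+\ell/c\in\ell^2\mathcal S_\ell^{-1}$ and $B\in\lambda^2\ell\,\mathcal S_\ell^{-2}$. The operator $\mathcal D$ maps $\mathcal S_\ell^j$ into $\ell^{-1}\mathcal S_\ell^{j+1}$. As long as $q$ and $q'$ are bounded, this gives

$$
\Lambda'=O(\ell),\qquad\Lambda''=O(\sigma_\ell),\qquad B,B',B''=O(\ell\kappa).
$$

Initially $q$, $q'$ and $q''$ are $O(\kappa)$, and $\ell\,dt=(c/2)\,d\kappa/\kappa$. Variation of constants first gives $q=O(\kappa)$. The source $\Lambda'q+B'$ for $q'$ is then $O(\ell\kappa)$, so $q'=O(\kappa)$. The source $2\Lambda'q'+\Lambda''q+B''$ for $q''$ is $O(\sigma_\ell\kappa)$, so

$$
|q''(t_1)|\lesssim1+\int_0^{t_1}\sigma_\ell\,dt .
$$

Since $\dot x\le w+5\ell^2$, a full forward turn starting at time $t$ takes a time $\gtrsim1+t$. There are thus $O(L)$ turns before $t_1$, and

$$
\int_0^{t_1}\sigma_\ell^2\,dt\le x(t_1)-x(0)+2\int_0^{t_1}\ell^2dt\lesssim L .
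$$

The Cauchy–Schwarz inequality gives $|q''(t_1)|\lesssim\lambda^{-1/2}L$.

At $t_1$ we have $\ell=\lambda$ and

$$
\mathcal D\psi=P+\frac{P(\lambda^2-\xi)}{v}\in P+\lambda^2\mathcal S^{-2}.
$$

Hence $\mathcal D^a\partial_P^d\psi$ is bounded for $1\le a+d\le3$. The chain rule gives

$$
|\psi'|+|\psi''|\lesssim1,\qquad|\psi'''|\lesssim\lambda^{-1/2}L\qquad\text{at }s=c.\tag{17}
$$

### D. Derivatives at later times

For $s\ge c$, Eq. (15) makes $H_\psi$ integrable in time. Differentiating Eq. (14) and applying Gronwall's inequality gives $\psi'=O(s)$. The derivative of $\psi'-s$ is then $O(1/s)$.

The source in the equation for $\psi''$ is $O(1)$, and that for $\psi'''$ is $O(s\sigma/\lambda)$. Because $\varepsilon\ll c^2$, the speed $d\psi/ds$ is comparable to $1$. Equation (13) therefore gives $\int_c^s(\sigma/\lambda)\,ds\lesssim sL$. Together with Eq. (17), we obtain

$$
|\psi'-s|\lesssim1+\log_+s,\qquad|\psi''|\lesssim s,\qquad|\psi'''|\lesssim\lambda^{-1/2}Ls^2.\tag{18}
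$$

The profile $u(s,P)=\psi-Ps$ satisfies

$$
|u(s,P)-u(\tilde s,P)|\lesssim|1/s-1/\tilde s|.\tag{19}
$$

For two parameters at a small distance $d$, compare $u(s,\cdot)$ with the profile at time $\min(s,1/d)$. Equations (18) and (19) bound the difference of the two values by $Cd\,[1+\log(1/d)]$. Thus $u(s,\cdot)$ has a bounded Hölder seminorm of order $2/3$, uniformly in $s$ and $\lambda$.

### E. Phase mixing and echoes

Let $S=\lambda(1+t)\ge S_0$, where $S_0$ is a large constant. Expand $G$ in its Fourier series in $\psi$. The mode $m=0$ contributes a constant. For $m\ne0$, put

$$
\Theta_{ml}(s)=(m+l)\psi(s)+mP(S-s).
$$

Differentiating $e^{i\Theta_{m0}(s)}$ in $s$ gives the exact formula

$$
e^{im\psi(S)}=e^{i\Theta_{m0}(c)}+im\sum_l\int_c^S\eta(s)U_l\,e^{i\Theta_{ml}(s)}ds,\tag{20}
$$

where the finite sum over the terms of $H$ is implicit. We must integrate this against the window weight times $G_m$. The amplitudes $a(P)$ that multiply $e^{i\Theta_{ml}}$ under the sum have compact support and satisfy $\|a\|\lesssim\lambda^2\|G_m\|\|U_l\|$.

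Choose $C_3$ with $|\psi'|\le C_3s$, and put $s_*=|m|S/(4C_3|l|)$, with $s_*=\infty$ for $l=0$.

*Nonresonant times, $s\le s_*$.* We have $\Theta'=m(\psi'+S-s)+l\psi'$. For large $S_0$, Eq. (18) gives

$$
|\Theta'|\ge\frac{|m|S}{4},\qquad|\Theta''|\lesssim|m|S,\qquad|\Theta'''|\lesssim|m|(1+|l|)\lambda^{-1/2}Ls^2 .
$$

Two integrations by parts yield

$$
\Big|\int ae^{i\Theta}dP\Big|\lesssim\frac{\|a\|}{m^2S^2}\Big[1+(1+|l|)\lambda^{-1/2}L\frac{s^2}{S}\Big].
$$

After multiplication by $|m|s^{-2}$ and integration in $s$, these times contribute at most

$$
C\,\frac{\|a\|(1+|l|)\lambda^{-1/2}L}{|m|S^2}.\tag{21}
$$

The first term of Eq. (20) obeys the same bound with $l=0$ and $\|a\|\lesssim\lambda^2\|G_m\|$.

*Echo times, $s>s_*$.* This range is nonempty only if $|m|\lesssim|l|$. Here

$$
\Theta=(mS+ls)P+(m+l)u(s,P).
$$

Divide $[\max(c,s_*),S]$ into $K=\lceil|l|^{1/2}\rceil$ intervals of equal length in $1/s$. On each interval, freeze $u$ at the left endpoint. By Eq. (19), the total error in

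$$
\int s^{-2}\Big|\int ae^{i\Theta}dP\Big|\,ds
$$

is $O(\|a\||l|K^{-1}s_*^{-2})$.

With $u$ frozen, the inner integral is the Fourier transform of $ae^{i(m+l)u}$ evaluated at $mS+ls$. Bernstein's theorem [16] states that a function supported in a bounded interval, and Hölder continuous of order greater than $1/2$, has an integrable Fourier transform. The integral is bounded by a constant times the Hölder norm. By Sec. V D, that norm is $O(\|a\||l|)$.

The change of variable $s\mapsto mS+ls$ supplies a factor $1/|l|$. Each interval therefore contributes $O(\|a\|s_*^{-2})$. Including the factor $|m|$ in Eq. (20), the echo times contribute at most

$$
C|m|\,\|a\|\Big(K+\frac{|l|}K\Big)s_*^{-2}\lesssim\frac{\|a\|\,|l|^{5/2}}{|m|S^2}.\tag{22}
$$

### F. Summation

Sum Eqs. (21) and (22) using Eq. (16). The contribution of an edge window differs from its limit by at most

$$
C\lambda^2\cdot\lambda L^2\cdot\lambda^{-1/2}L^2S^{-2}=C\lambda^{1/2}L^4(1+t)^{-2}.
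$$

This is summable over the dyadic values of $\lambda$. The edge windows with $S<S_0$ have $\lambda\lesssim(1+t)^{-1}$, so their total weight is $O((1+t)^{-2})$.

On an outer window, use the same coordinates with $\lambda=1$ and start at $s=1$. All derivatives of $\omega(P)$, of the coordinate change and its inverse, and of $U$ are uniformly bounded. This remains true as $\omega\to\infty$, because $P-\omega$ and $P/v$ are bounded analytic functions of $1/\omega$ there.

The estimates (16)–(19) then hold with the factors $\lambda$ and $L$ replaced by constants, and Sec. V E applies. Each outer window contributes $O((1+\omega^2)^{-1}(1+t)^{-2})$, which is summable. Together with Sec. V A, this proves the Lemma. ∎

## VI. General coupling functions

The proof of Theorem 1 used only the following properties:

- $F$ is a trigonometric polynomial in $x$ that depends smoothly on $\zeta$ and finitely many $W_j$, with $F(0;Y)=0$.
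- The equation for $\zeta$ is smooth in $\zeta$, $W$ and $D$, and has a hyperbolic sink at $D=0$, $W_j=1$.
- $V_*$ is regular and $V_*'(0)<0$.

The theorem therefore holds for any trigonometric polynomial coupling within the slow population, provided these conditions are met.

The variable $\zeta$ may also be absent. For the Kuramoto–Daido model $\dot\theta=\omega+\langle\Gamma(\theta'-\theta)\rangle$, we have $V_*(x)=\Gamma(-x)-\Gamma(0)$. Suppose that $\Gamma$ is regular with $\Gamma'(0)>0$, and that the initial phases lie in a sufficiently short arc. For small $D$, all order parameters in the frame of $\Psi$ then converge as in Eq. (6). No smallness of the higher harmonics is required.

## VII. Conclusion

We have shown that the original $k:1$ model has stationary and breathing chimera states, without altering its coupling. For weak frequency disorder, a planar system determines these states. In the stationary case, the order parameters of the full model converge at an explicit rate, even with several locking branches. The fraction $1-O(D)$ of slow oscillators near the central frequency forms a single cluster.

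The results concern the continuum limit with Poisson initial data for the fast population. The thresholds on $D$ and $\beta$ are not explicit, so we do not claim that they include the values simulated in Ref. [1]. For breathing states we proved closeness for all time, but not convergence to a periodic solution. The exponent $2$ matches the width of the frequency band still caught in a saddle-node bottleneck at time $t$, but we have not proved it optimal for the order parameters. Resonances $m:n$ with $m,n\ge2$ remain open, since the incoherent population is then also forced by two harmonics.
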